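\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\oY}{\overline{\mathcal{Y}}}
\newcommand{\oX}{\overline{\mathsf{X}}}
\newcommand{\oW}{\overline{\mathsf{W}}}
\newcommand{\dist}{\delta_{W_1,\square}}

\title[Empirical stability without a sampling lemma]{Mean-field theory for adaptive weights: empirical stability without a sampling lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

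\begin{document}

\begin{abstract}
Zhou proved that $N$ diffusions interacting through adaptive weights stay close to their McKean--Vlasov limit in a Wasserstein--cut distance: the expected error is at most a constant times the initial error, plus $O(1/\sqrt{\log N})$. We give a short, self-contained proof with the same hypotheses and the same rate. The original argument couples the particles to a dissociated system and then applies a graphon sampling lemma to the evolved weights. We instead match the inputs of the two dynamics, namely the initial weights and the driving paths. One greedy coding lemma, proved by expanding a square, compresses both kinds of input. A variance bound matches the codes, and a deterministic Gr\"onwall estimate concludes. No kernel is sampled and no exponential concentration inequality is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Overview}\label{sec:overview}

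\subsection{Two routes to the mean-field limit: from fixed to adaptive weights}

Since Kac and McKean, mean-field theory has replaced large particle systems by a single nonlinear equation. For Lipschitz interactions there are two classical ways to justify this. The first couples the particles to independent copies of the limit process \cite{Sznitman}. The second regards the particle system as itself a solution of the limit equation, and shows that solutions depend continuously on their data. This is the method of Dobrushin \cite{Dobrushin} and, once the noise paths are counted among the data, of Tanaka \cite{Tanaka}.

When particles interact through weights that adapt to their states, the limit must also describe a graph. Zhou \cite{Zhou} built such a theory along the first route, with the help of a sampling lemma from dense graph theory. We show that the second route reaches the same stability theorem with much less work.

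\subsection{The model}

Let $\D$ be $\R^d$ or $\mathbb{T}^d$, and let $N\ge2$. The states $X_i\in\D$ and the weights $W_{ij}\in\R$, for $i\ne j$ in $[N]$, solve
\begin{equation}\label{eq:particles}
\begin{aligned}
\rd X_i&=\mu(X_i)\,\rd s+\frac1N\sum_{j\ne i}W_{ij}\,\sigma(X_i,X_j)\,\rd s+\nu\,\rd B_i,\\
\rd W_{ij}&=\big(\alpha(X_i,X_j)W_{ij}+\beta(X_i,X_j)\big)\,\rd s .
\end{aligned}
\end{equation}
The Brownian motions $B_i$ are independent of each other and of the initial data.

The limit starts from measurable maps $\oX_0:\Omega\to\D$ and $\oW_0:\Omega^2\to\R$ on a probability space $(\Omega,\pi)$. Let $(\widehat\Omega,\widehat\pi)$ be Wiener space. An agent of the limit is a pair $u=(\xi,b)\in\Omega\times\widehat\Omega$, and
\begin{equation}\label{eq:limit}
\begin{aligned}
\rd\oX(u)&=\mu(\oX(u))\,\rd s+\int\oW(u,u')\,\sigma(\oX(u),\oX(u'))\,(\pi\otimes\widehat\pi)(\rd u')\,\rd s+\nu\,\rd b,\\
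\rd\oW(u,u')&=\big(\alpha(\oX(u),\oX(u'))\,\oW(u,u')+\beta(\oX(u),\oX(u'))\big)\,\rd s,
\end{aligned}
\end{equation}
with initial values $\oX_0(\xi)$ and $\oW_0(\xi,\xi')$.

We fix a time $t\ge0$. Throughout, $C$ denotes a constant depending only on $t$, $d$ and the bound $L$ in Assumptions~\ref{ass:coef} and~\ref{ass:data} below, which are the assumptions of \cite{Zhou}.

\subsection{Propagation of dissociatedness}

An array of states and weights is \emph{dissociated} if its restrictions to disjoint sets of agents are independent. The first step in \cite{Zhou} is the following coupling estimate. Our proof of the main theorem does not use it. We include its standard proof so that both theorems of that paper are covered.

\begin{thm}[Propagation of Dissociatedness, {\cite[Theorem 1.2]{Zhou}}]\label{thm:dissociated}
Grant Assumptions~\ref{ass:coef} and~\ref{ass:data}. Let the initial data be represented as $X_i(0)=\oX_0(\xi_i)$ and $W_{ij}(0)=\oW_0(\xi_i,\xi_j)$, where the $\xi_i$ are independent of each other and of the noise, and their laws average to $\pi$ (see Remark~\ref{rmk:representation}). Put $u_i=(\xi_i,B_i)$. Then the array of paths $\overline X_i=\oX(u_i)$, $\overline W_{ij}=\oW(u_i,u_j)$ is dissociated, and
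\[
\max_i\E|X_i(t)-\overline X_i(t)|+\max_{i\ne j}\E|W_{ij}(t)-\overline W_{ij}(t)|\le\frac{C}{\sqrt N}.
\]
\end{thm}

\subsection{Empirical stability}

Write $\cY_N(t)=\big((X_i(t))_i,(W_{ij}(t))_{i,j}\big)$ for the finite system, viewed on $[N]$ with the uniform measure, and $\oY(t)=(\oX_t,\oW_t)$ for the limit. The distance $\dist$ between two such structures is the infimum, over couplings of their label spaces, of the $L^1$ distance between the states plus the cut-norm distance between the weights (Section~\ref{subsec:distance}). The main theorem, whose proof in \cite{Zhou} draws on all the other estimates of that paper, is the following.

\begin{thm}[Empirical Stability, {\cite[Theorem 1.4]{Zhou}}]\label{thm:main}
Under Assumptions~\ref{ass:coef} and~\ref{ass:data}, and with arbitrary dependence among the initial states and weights,
\[
\E\,\dist\big(\cY_N(t),\oY(t)\big)\le C\,\E\,\dist\big(\cY_N(0),\oY(0)\big)+\frac{C}{\sqrt{\log N}}.
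\]
\end{thm}

Here is the idea of our proof. After conditioning on the initial data, the initial matrix is deterministic and all the randomness sits on the vertices. We give each agent a color of $O(k)$ bits, in such a way that the colors determine the initial matrix and the driving paths $X_i(0)+\nu B_i$ up to an error $O(k^{-1/2})$. For $k$ a suitable multiple of $\log N$ there are only $O(\sqrt N)$ colors, so their frequencies are close to their means. Matching equal colors then gives a coupling under which the inputs of \eqref{eq:particles} and \eqref{eq:limit} are close, and hence so are the solutions.

The colors come from one lemma.

\begin{lem}[Coding Lemma]\label{lem:coding}
Let $V=-V$ be a finite nonempty set of unit vectors in a Euclidean space, and put $\|h\|_V=\max_{v\in V}\langle h,v\rangle$. Let $M_0,\dots,M_k$, $k\ge1$, be a square-integrable martingale in this space. Define
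\[
q_0=0,\qquad q_{l+1}=q_l+k^{-1/2}\,v_l\quad(0\le l<k),
\]
where $v_l\in V$ maximizes $\langle M_l-q_l,v\rangle$, with ties broken by a fixed order on $V$. Then
\[
\frac1k\sum_{l=0}^{k-1}\E\|M_l-q_l\|_V\le\frac{1+\E|M_k|^2}{2\sqrt k}.
\]
\end{lem}

Applied to a constant matrix, this is the weak regularity lemma. Applied to $X_i(0)+\nu B_i$, it quantizes the starting point and the Brownian path together, without truncation.

\subsection{Organization of the article}
Section~\ref{sec:discussion} compares the argument with earlier work and credits its ingredients. Section~\ref{sec:setup} gives the assumptions and a deterministic stability estimate. The proofs are in Section~\ref{sec:proofs}, except for the few lines proving Lemma~\ref{lem:coding}, which form Appendix~\ref{app:coding}. Theorem~\ref{thm:main} does not need Section~\ref{subsec:proof_dissociated}.

\section{Discussion and Perspectives}\label{sec:discussion}

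\subsection{Relation to the sampling approach}

The proof in \cite{Zhou} inserts two auxiliary dynamics between $\cY_N$ and $\oY$: a McKean--Vlasov flow started from $\cY_N(0)$, and a sample of that flow. The three gaps are bounded by the propagation of dissociatedness, by a sampling lemma applied at time $t$, and by the stability of \eqref{eq:limit}.

The sampling lemma is the hardest part. Besides an equitable regularity partition adapted to both states and weights, it needs the fact that a kernel of small cut norm has random samples of small cut norm \cite{AFKK,BCLSV}. That fact is proved in \cite[Lemmas A.2--A.4]{Zhou} by guessing optimal cuts from random sets of rows and columns, followed by Azuma's inequality and a union bound.

We approximate the initial matrix instead of the evolved kernel. The approximation error is then only pulled back by measure-preserving maps, which leave its cut norm unchanged. This removes the sampling estimate for the cut norm altogether. It also removes the two auxiliary dynamics, the use of Theorem~\ref{thm:dissociated}, the propagation of second moments, and the triangle inequality for $\dist$. From \cite{Zhou} we keep the conditioning on the initial data and the cut-norm Gr\"onwall computation of its Lemma~4.1, which we carry out with two different driving paths.

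\subsection{Pathwise methods and co-evolutionary dynamics}

Tanaka's method \cite{Tanaka} was developed by Coghi, Deuschel, Friz and Maurelli \cite{CDFM}. The work closest to ours in method is that of Chaintron and Diez \cite{CD}, who apply it to networks, including adaptive ones. Their limit theorems assume continuity of the network in a label variable, which is not available here. Our Picard iteration in the uniform norm is the one they use.

Two recent papers allow nonlinear weight dynamics. Fournier and Zhou \cite{FZ} prove coupling estimates for noisy weights, with initial data generated by i.i.d.\ vertex and edge marks. Cabrera-Nyst and Poyato \cite{CP} combine propagation of independence, stability and compactness to obtain limits along subsequences. To our knowledge, \cite{Zhou} contains the only earlier proof of Theorem~\ref{thm:main}.

\subsection{Weak regularity and quantization}

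For a constant martingale, Lemma~\ref{lem:coding} is the decomposition of Frieze and Kannan \cite{FK}, in the Hilbert space setting of \cite{LS} and with a fixed step as in \cite{TTV}. Its proof is the telescoping identity behind the regret bound for online gradient descent \cite{Zinkevich}. For a scalar signal, the recursion is the classical delta modulation of signal processing.

The quantization rate $(\log n)^{-1/2}$ for Brownian motion with $n$ codewords is well known; see \cite{LP}, and \cite{HY} for It\^o processes in the uniform norm. Matching the frequencies of finitely many cells is also standard, both for empirical measures \cite{BL} and for graphons \cite{BCLSV,Zhou}. Our contribution is to perform this matching on the inputs of the dynamics, and to observe that one recursion codes all of them. None of the results cited in this section is used as a black box.

\subsection{Scope and future perspectives}

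We do not reprove the sampling lemma of \cite{Zhou}, which concerns arbitrary structures and is of independent interest. Our argument uses two features of \eqref{eq:particles}: the noise is additive, and the weight equation is affine in the weight. Multiplicative noise or nonlinear adaptation would require a substitute for Proposition~\ref{prop:flow}.

\section{Rigorous Setup}\label{sec:setup}

\subsection{Notation and the driven system}

We write $|x-y|$ for the distance in $\D$, on which $\R^d$ acts by translation. For paths we put $|x-y|_s=\sup_{r\le s}|x_r-y_r|$. For paths on $[0,t+1]$ we also put
\[
\Delta(z,\tilde z)=\int_0^{t+1}|z_s-\tilde z_s|\,\rd s .
\]
A path given on $[0,t]$ is extended to $[0,t+1]$ by freezing it at time $t$. For two such paths, $\Delta(z,\tilde z)=|z_t-\tilde z_t|+\int_0^t|z_s-\tilde z_s|\,\rd s$.

For a bounded kernel $K$ on a probability space $(U,\rho)$, let
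\[
\|K\|_*=\sup_{|f|,|g|\le1}\Big|\iint K(u,u')f(u)g(u')\,\rho(\rd u)\rho(\rd u')\Big| .
\]
The cut norm $\|K\|_\square$ is the same supremum over indicator functions. Writing the positive and negative parts of $f$ and $g$ as averages of indicators gives the factor $4$ below, and the other inequalities are immediate:
\begin{equation}\label{eq:norms}
\|K\|_\square\le\|K\|_*\le4\|K\|_\square,\qquad
\Big\|\int K(\cdot,u')\,\rho(\rd u')\Big\|_{L^1}\le\|K\|_*\le\|K\|_{L^1}.
\end{equation}

An \emph{input} on $(U,\rho)$ is a pair of measurable maps $z:U\to\mathcal C([0,t];\D)$ and $w:U^2\to[-L,L]$. A \emph{solution} with this input is a pair of measurable families of continuous paths $x(u)$, $W(u,u')$ such that, almost everywhere and for all $s\le t$,
\begin{equation}\label{eq:driven}
\begin{aligned}
x_s&=z_s+\int_0^s\Big(\mu(x_r)+\int_U\big(W_r\,\sigma[x_r]\big)(\cdot,u')\,\rho(\rd u')\Big)\rd r,\\
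W_s&=w+\int_0^s\big(\alpha[x_r]\,W_r+\beta[x_r]\big)\,\rd r .
\end{aligned}
\end{equation}
Here $\kappa[y]$ denotes the kernel $(u,u')\mapsto\kappa(y(u),y(u'))$. The limit system \eqref{eq:limit} is the case $U=\Omega\times\widehat\Omega$, $z(\xi,b)=\oX_0(\xi)+\nu b$, $w=\oW_0$.

\subsection{Assumptions and well-posedness}

\begin{assu}[Coefficients]\label{ass:coef}
The functions $\mu,\sigma,\alpha,\beta$ are bounded by $L$ and $L$-Lipschitz, and $0\le\nu\le L$. If $\kappa$ is $\alpha$ or a component of $\sigma$, there are a $\sigma$-finite measure space $\Lambda$ and measurable functions $\kappa_1,\kappa_2:\D\times\Lambda\to\R$ with
\[
\kappa(x,y)=\int_\Lambda\kappa_1(x,\lambda)\kappa_2(y,\lambda)\,\rd\lambda\quad\text{a.e.},\qquad
\int_\Lambda\|\kappa_1(\cdot,\lambda)\|_{L^\infty}\|\kappa_2(\cdot,\lambda)\|_{L^\infty}\,\rd\lambda\le L .
\]
\end{assu}

\begin{assu}[Initial Data]\label{ass:data}
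We have $\frac1N\sum_i\E|X_i(0)|^2\le L$, and $\max_{i,j}|W_{ij}(0)|\le L$ almost surely. Likewise $\|\oX_0\|_{L^2}\le L$ and $|\oW_0|\le L$.
\end{assu}

The diagonal weights do not appear in \eqref{eq:particles}. At positive times they may be given any values bounded by $C$.

\begin{prop}[Well-posedness and Stability in the Input]\label{prop:flow}
Grant Assumption~\ref{ass:coef}. Each input has a solution, unique up to null sets, and $|W_s|\le C$ for $s\le t$. If $(x,W)$ and $(\tilde x,\tilde W)$ have inputs $(z,w)$ and $(\tilde z,\tilde w)$ on the same space $(U,\rho)$, then
\begin{equation}\label{eq:stability}
\|x_t-\tilde x_t\|_{L^1}+\|W_t-\tilde W_t\|_*\le C\Big(\int_U\Delta(z,\tilde z)\,\rd\rho+\|w-\tilde w\|_*\Big).
\end{equation}
\end{prop}

\begin{rmk}[Representation of Finite Arrays]\label{rmk:representation}
In \cite{Zhou}, the comparison process of Theorem~\ref{thm:dissociated} is defined from a representation by independent labels. We make this representation part of the data because, contrary to \cite[Proposition 1.3]{Zhou}, a finite dissociated array need not have one. Take $N=3$, constant states and diagonal, and all off-diagonal weights equal to one fair sign $\epsilon$. This array is dissociated. A representation would make $\epsilon$ a function of any two of $\xi_1,\xi_2,\xi_3$, giving the contradiction $\epsilon=\E[\epsilon\,|\,\xi_1,\xi_2]=\E[\epsilon\,|\,\xi_1]=0$. Theorem~\ref{thm:dissociated} covers every case in which the comparison process is defined, and Theorem~\ref{thm:main} is unaffected.
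\end{rmk}

\subsection{The distance \texorpdfstring{$\dist$}{delta}}\label{subsec:distance}

For a measure-preserving map $\varphi$, write $x^\varphi=x\circ\varphi$ and $K^\varphi(u,u')=K(\varphi(u),\varphi(u'))$. For structures on probability spaces $U_1$ and $U_2$, set
\[
\dist\big((x_1,K_1),(x_2,K_2)\big)=\inf\Big(\|x_1^{\varphi_1}-x_2^{\varphi_2}\|_{L^1}+\|K_1^{\varphi_1}-K_2^{\varphi_2}\|_\square\Big),
\]
where the infimum runs over probability spaces $U$ and measure-preserving maps $\varphi_n:U\to U_n$. The distance from a finite array to a fixed structure is Lipschitz in the entries of the array, hence measurable.

We use two properties of pullbacks. First, $\|K^\varphi\|_*=\|K\|_*$, as one sees by replacing $f$ and $g$ with their conditional expectations given $\varphi$. Second, by a change of variables, the pullback of a solution of \eqref{eq:driven} is a solution with the pulled-back input.

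\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proof of well-posedness and stability (Proposition~\ref{prop:flow})}\label{subsec:proof_flow}

\begin{proof}
\textit{Step 1: Existence and uniqueness.}
For continuous paths $y,y'$ and $|c|\le L$, let $F_s(c,y,y')$ solve $\dot F=\alpha(y,y')F+\beta(y,y')$ with $F_0=c$. Put $H_s=F_s\,\sigma(y_s,y'_s)$. By Gr\"onwall's inequality, for $s\le t$,
\begin{equation}\label{eq:FH}
F_s\text{ and }H_s\text{ are bounded by }C\text{ and are }C\text{-Lipschitz in }y,y'\text{ for }|\cdot|_s .
\end{equation}
System \eqref{eq:driven} is equivalent to $W_s(u,u')=F_s(w(u,u'),x(u),x(u'))$ together with
\[
x_s(u)=z_s(u)+\int_0^s\Big(\mu(x_r(u))+\int_UH_r\big(w(u,u'),x(u),x(u')\big)\rho(\rd u')\Big)\rd r .
\]
The Picard iterates started at $x^0=z$ satisfy $\sup_u|x^{n}(u)-x^{n-1}(u)|_s\le(Cs)^n/n!$, so they converge uniformly to a solution. Any two solutions lie within a bounded distance of $z$, and Gr\"onwall's inequality for $\operatorname{ess\,sup}_u|x(u)-\tilde x(u)|_s$ shows that they agree. In the case of \eqref{eq:limit} the iterates are adapted, so this is the solution considered in \cite{Zhou}.

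\textit{Step 2: Separable kernels are multipliers.}
Let $\kappa$ be $\alpha$ or a component of $\sigma$. For any bounded kernel $K$ and measurable $y:U\to\D$,
\begin{equation}\label{eq:multiplier}
\|K\,\kappa[y]\|_*\le L\|K\|_* .
\end{equation}
If the representation of $\kappa$ and the $L^\infty$ bounds on its factors hold at every point, this follows by absorbing $\kappa_1(y(\cdot),\lambda)$ into $f$ and $\kappa_2(y(\cdot),\lambda)$ into $g$, and integrating in $\lambda$. In general, mollify $\kappa$ in each variable. The representation and the bounds then hold at every point, with mollified factors, and the mollified kernels converge uniformly to the Lipschitz function $\kappa$.

\textit{Step 3: Stability.}
Put
\[
\Phi(s)=\|x_s-\tilde x_s\|_{L^1}+\|W_s-\tilde W_s\|_*,\qquad
\Psi(s)=\|z_s-\tilde z_s\|_{L^1}+\|w-\tilde w\|_* .
\]
We may assume that the right side of \eqref{eq:stability} is finite, so that $\Phi\le\Psi+C$ is integrable. For $\kappa$ as in Step~2, \eqref{eq:multiplier} and the bound on $\tilde W$ give
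\[
\|W_s\kappa[x_s]-\tilde W_s\kappa[\tilde x_s]\|_*
\le\|(W_s-\tilde W_s)\kappa[x_s]\|_*+C\|\kappa[x_s]-\kappa[\tilde x_s]\|_{L^1}\le C\Phi(s).
\]
The differences of the terms in $\mu$ and $\beta$ are at most $C\Phi(s)$ in $L^1$. Subtracting the two copies of \eqref{eq:driven} and using \eqref{eq:norms}, we obtain $\Phi(s)\le\Psi(s)+C\int_0^s\Phi$. Hence $\Phi(t)\le\Psi(t)+C\int_0^t\Psi$, which gives \eqref{eq:stability}.
\end{proof}

The iteration of Step~1, with a sum over $j\ne i$ in place of the integral, also solves \eqref{eq:particles} uniquely, as a measurable function of the initial data and the noise.

\subsection{Proof of propagation of dissociatedness (Theorem~\ref{thm:dissociated})}\label{subsec:proof_dissociated}

As in \cite{Zhou}, this is Sznitman's coupling argument \cite{Sznitman}.

\begin{proof}
The $u_i$ are independent, and their laws $\rho_i$ average to $\rho=\pi\otimes\widehat\pi$. In particular $\rho_i\le N\rho$, so null sets cause no ambiguity at $u_i$, or at $(u_i,u_j)$ for $i\neq j$. The paths indexed within a set $A\subset[N]$ are functions of $(u_i)_{i\in A}$, which proves dissociatedness.

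Let $G_s=\oW_s\,\sigma[\oX_s]$, a bounded kernel. The array $(\overline X_i,\overline W_{ij})$ solves \eqref{eq:particles} with the additional drift
\[
R_i(s)=\frac1N\int G_s(u_i,\cdot)\,\rd\rho_i+\frac1N\sum_{j\ne i}\Big(\int G_s(u_i,\cdot)\,\rd\rho_j-G_s(u_i,u_j)\Big)
\]
in the equation for $\overline X_i$. Given $u_i$, the summands are independent, centered and bounded, so $\E|R_i(s)|\le C/\sqrt N$. The two arrays share their initial data and noise. By \eqref{eq:FH}, the bounded function $e(s)=\max_i\E|X_i-\overline X_i|_s$ therefore satisfies $e(s)\le C\int_0^se+C/\sqrt N$. Thus $e(t)\le C/\sqrt N$, and \eqref{eq:FH} gives $\E|W_{ij}(t)-\overline W_{ij}(t)|\le Ce(t)$.
\end{proof}

\subsection{Proof of empirical stability (Theorem~\ref{thm:main})}\label{subsec:proof_main}

\begin{proof}
Condition on the initial data, so that $a_i=X_i(0)$ and $w=(W_{ij}(0))$ are deterministic, and put $m=\frac1N\sum_i|a_i|^2$. On the torus, $a_i$ stands for its representative in $[0,1)^d$. Take any probability space $\Omega_0$ with measure-preserving maps $I:\Omega_0\to[N]$ and $\varphi:\Omega_0\to\Omega$, and let
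\[
\eta=\|a_I-\oX_0^{\varphi}\|_{L^1}+\|w^I-\oW_0^{\varphi}\|_\square .
\]
It suffices to prove
\begin{equation}\label{eq:goal}
\E\,\dist\big(\cY_N(t),\oY(t)\big)\le C\eta+\frac{C(1+m)}{\sqrt{\log N}} .
\end{equation}
Indeed, we then take the infimum over $(I,\varphi)$ and average over the initial data, using $\E m\le L$. Set
\[
k=\Big\lceil\frac{\log N}{2\log(8d)}\Big\rceil,\qquad\text{so that}\qquad(8d)^k\le8d\sqrt N .
\]

\textit{Step 1: Coding the matrix.}
Give the $N\times N$ matrices the inner product of $L^2([N]^2)$, for the uniform probability measure. Let $V=\{f\otimes g:f,g\in\{\pm1\}^N\}$, so that $\|\cdot\|_V=\|\cdot\|_*$. Apply Lemma~\ref{lem:coding} to the constant martingale $w$. For some $l<k$, the matrix $S=q_l=k^{-1/2}\sum_{n<l}f_n\otimes g_n$ satisfies
\begin{equation}\label{eq:matrix}
\|w-S\|_*\le\frac{1+L^2}{2\sqrt k},\qquad|S_{ij}|\le\sqrt k .
\end{equation}
The \emph{type} $\tau(i)=(f_n(i),g_n(i))_{n<l}$ takes at most $4^k$ values, and $S_{ij}$ depends only on $\tau(i)$ and $\tau(j)$.

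\textit{Step 2: Coding the paths.}
For $i\in[N]$ and $b\in\widehat\Omega$, put $Z(i,b)_s=a_i+\nu b_{s\wedge t}$. Let $s_l=l(t+1)/k$. Under $\widehat\pi$, the sequence $M_l=Z(i,b)_{s_l}$ is a martingale in $\R^d$ with $\E|M_k|^2=|a_i|^2+\nu^2td$. Apply Lemma~\ref{lem:coding} with $V$ the $2d$ signed coordinate vectors, so that $|h|\le\sqrt d\,\|h\|_V$. Let $Q(i,b)$ be the step path equal to $q_l$ on $[s_l,s_{l+1})$. It is bounded by $\sqrt k$, and takes at most $(2d)^k$ values as $(i,b)$ varies.

On $[s_l,s_{l+1})$ we have $\E|Z(i,b)_s-M_l|\le\nu\sqrt{d(t+1)/k}$. Adding this to the bound of the lemma gives
\begin{equation}\label{eq:paths}
\E\,\varepsilon\le\frac{C(1+m)}{\sqrt k},\qquad\text{where}\quad
\varepsilon=\frac1N\sum_{i=1}^N\Delta\big(Z(i,B_i),Q(i,B_i)\big).
\end{equation}
On the torus we now project $Z$ and $Q$ to $\D$, which does not increase distances.

\textit{Step 3: Matching the colors.}
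The \emph{color} $\chi(i,b)=(\tau(i),Q(i,b))$ takes at most $(8d)^k$ values. Let $\hat p(c)$ be the fraction of agents $i$ with $\chi(i,B_i)=c$, and let $p(c)=\E\hat p(c)$. By independence, $\operatorname{Var}\hat p(c)\le p(c)/N$. By the Cauchy--Schwarz inequality, $\theta=\frac12\sum_c|\hat p(c)-p(c)|$ therefore satisfies
\begin{equation}\label{eq:theta}
\E\,\theta\le\sum_c\sqrt{p(c)/N}\le\sqrt{(8d)^k/N}\le CN^{-1/4}.
\end{equation}

Now fix a realization of $B_1,\dots,B_N$. On the product probability space $\Omega_0\times\widehat\Omega$, whose second coordinate we call $b$, the color $\chi(I,b)$ has law $p$. Choose a coupling of $p$ and $\hat p$ under which the two colors differ with probability $\theta$. Given a point of $\Omega_0\times\widehat\Omega$, draw the second color from this coupling, conditionally on the first being $\chi(I,b)$. Then draw $J$ uniformly among the agents $j$ for which $\chi(j,B_j)$ is the color drawn.

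This defines a probability measure $\rho$ on $U=\Omega_0\times\widehat\Omega\times[N]$. An agent of color $c$ is drawn with probability $\hat p(c)/(N\hat p(c))=1/N$. So the maps $J:U\to[N]$ and $(\varphi,b):U\to\Omega\times\widehat\Omega$ preserve measure, and
\[
\rho(A)=\theta,\qquad\text{where}\quad A=\{\chi(J,B_J)\ne\chi(I,b)\}.
\]
Outside $A$ we have $Q(J,B_J)=Q(I,b)$. Likewise $S^J(u,u')=S^I(u,u')$ when neither $u$ nor $u'$ lies in $A$. Passing through $Q$ and $S$ by the triangle inequality, we get
\begin{equation}\label{eq:inputs}
\begin{aligned}
\int_U\Delta\big(Z(J,B_J),Z(I,b)\big)\,\rd\rho&\le\varepsilon+2(t+1)\sqrt k\,\theta+\E\,\varepsilon,\\
\|w^J-w^I\|_*&\le2\|w-S\|_*+4\sqrt k\,\theta .
\end{aligned}
\end{equation}

\textit{Step 4: Conclusion.}
Changing the diagonal of $W(t)$ changes $\dist$ by at most $C/N$, so we may let $W_{ii}$ follow the weight equation in \eqref{eq:particles}. The particles then solve \eqref{eq:driven} on $[N]$, with initial matrix $w$ and driving paths
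\[
s\mapsto Z(i,B_i)_s-\frac1N\int_0^sW_{ii}\,\sigma(X_i,X_i)\,\rd r .
\]
Pull the particles back to $U$ by $J$, and the limit by $(\varphi,b)$. This gives two solutions of \eqref{eq:driven} on $U$. Measure the distance between inputs as on the right side of \eqref{eq:stability}. The first input is within $C/N$ of $(Z(J,B_J),w^J)$. The second is $(\oX_0^\varphi+\nu b,\oW_0^\varphi)$, which is within $(t+4)\eta$ of $(Z(I,b),w^I)$ by \eqref{eq:norms}. Proposition~\ref{prop:flow}, \eqref{eq:inputs} and \eqref{eq:matrix} therefore give
\[
\dist\big(\cY_N(t),\oY(t)\big)\le C\Big(\eta+\frac1N+\frac1{\sqrt k}+\varepsilon+\E\,\varepsilon+\sqrt k\,\theta\Big).
\]
This holds for every realization of the noise, and neither side involves the choice of $\rho$. Take expectations and use \eqref{eq:paths} and \eqref{eq:theta}. Since $k$ is comparable to $\log N$ and $\log N\le4N^{1/4}$, we obtain \eqref{eq:goal}.
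\end{proof}

\appendix

\section{Greedy Coding (Proof of Lemma~\ref{lem:coding})}\label{app:coding}

\begin{proof}
The vector $q_{l+1}$ is a function of $M_0,\dots,M_l$. Hence $M_{l+1}-M_l$ is orthogonal in $L^2$ to both $M_l$ and $M_l-q_{l+1}$. By the choice of $v_l$,
\begin{align*}
\E|M_{l+1}-q_{l+1}|^2
&=\E|M_{l+1}-M_l|^2+\E\big|M_l-q_l-k^{-1/2}v_l\big|^2\\
&=\E|M_{l+1}|^2-\E|M_l|^2+\E|M_l-q_l|^2-\frac2{\sqrt k}\,\E\|M_l-q_l\|_V+\frac1k .
\end{align*}
Summing over $0\le l<k$ and using $q_0=0$, we find
\[
0\le\E|M_k-q_k|^2=\E|M_k|^2+1-\frac2{\sqrt k}\sum_{l=0}^{k-1}\E\|M_l-q_l\|_V .\qedhere
\]
\end{proof}

\end{document}
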